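\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathfrak C_c(\G,\LL)}

\begin{document}

\title[Measures on bisections]{Measures on bisections of twisted \'etale groupoids:\\ short proofs of inverse semigroup disintegration\\ and of the $L^p$-norm estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two main theorems of Bardadyn, Kwa\'sniewski and McKee on Banach algebras of twisted \'etale groupoids: the inverse semigroup disintegration theorem, and the estimate $\|\psi(f)\|\le\|f\|_{d_*}^{1/p}\|f\|_{r_*}^{1/q}$ for representations on $L^p$-spaces. Both follow from one lemma on gluing scalar Radon measures. The estimate is obtained without disintegration, Borel convolution algebras, the Banach--Lamperti theorem or the structure of contractive projections.

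The groupoid need not be Hausdorff or second countable, the scalars are real or complex, and $p\in[1,\infty]$. We also show that in the real case the positivity hypothesis in the estimate cannot be removed for any $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Representations of a groupoid algebra are usually studied by taking them apart. For an \'etale groupoid $\G$ with unit space $X$, the pieces can be a representation of $C_0(X)$ and partial isometries indexed by bisections, see \cite{Sieben}, \cite{Paterson}, \cite{Exel}, \cite{BE1}, and \cite{GL} for $L^p$-spaces. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} extended this theory to real and complex Banach algebras and arbitrary twisted \'etale groupoids $(\G,\LL)$. Their disintegration theorem \cite[Theorem 4.25]{BKM} matches representations of the groupoid Banach algebra with normalized covariant representations of a twisted action, and gives
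\[
F^{\overline S}(\G,\LL)\cong C_0(X)\rtimes_{(\alpha,u)}S .
\]
Their theory of $L^p$-operator algebras rests on \cite[Theorem 5.5]{BKM}, which bounds a representation $\psi$ on an $L^p$-space by
\begin{equation}\label{eq:main}
\|\psi(f)\|\le\|f\|_{d_*}^{1/p}\,\|f\|_{r_*}^{1/q}\le\|f\|_I,\qquad 1/p+1/q=1 .
\end{equation}
We reprove both results in full generality (Theorems \ref{thm:dis} and \ref{thm:est}), using none of the lemmas of \cite{BKM}.

The proof of \eqref{eq:main} in \cite{BKM} extends $\psi$ to a convolution algebra of Borel sections and disintegrates the extension. It then passes to a non-degenerate representation by the Ando--Tzafriri theorem, and makes $C_0(X)$ act by multiplication operators by the Banach--Lamperti theorem. For non-Hausdorff $\G$, even the case of $*$-representations on Hilbert spaces has been laborious. Clark and Zimmerman \cite{CZ} obtained the $I$-norm bound for second countable untwisted groupoids from Renault's disintegration theorem. The shortest earlier route we know is Neshveyev's \cite[Proposition 3.1]{N}. It is confined to Hilbert spaces, and goes through direct integrals and a version of Renault's theorem for groupoids covered by countably many bisections.

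Our argument looks at one matrix coefficient $\langle\eta,\psi(\cdot)\xi\rangle$ at a time. On each bisection this is a scalar measure, and these measures glue (Lemma \ref{lem:glue}). So it is enough to dominate the coefficient on a single bisection, where non-Hausdorffness is invisible. The domination comes from the formula
\[
\|\psi(a)\xi\|^p=\int_X|a|^p\,dm_\xi,\qquad a\in C_0(X),
\]
which we prove directly, also for degenerate representations (Proposition \ref{prop:measure}). For $*$-representations this formula is immediate, and the whole proof of \eqref{eq:main} takes less than a page. The gluing lemma also integrates covariant representations. Disintegration then reduces to a single product formula (Lemma \ref{lem:ext}), which replaces the separate treatment of the three normalizations in \cite{BKM}.

Several ingredients have a history. Measures were used to integrate covariant representations of second countable untwisted groupoids by Exel \cite[Lemma 8.4]{Exel}, and Radon measures on locally Hausdorff spaces are treated in \cite[Appendix A]{MW}. Coefficient measures on bisections also appear in \cite[Proposition 4.30]{BKM}. Splitting $|f|$ as $|f|^{1/p}|f|^{1/q}$ is the Schur test, used in \cite{Renault} and \cite{BKM}. Lemma \ref{lem:disj} combines a convexity argument in the manner of Lamperti \cite{Lamperti} with Lumer's use of norming functionals \cite{Lumer}. The passage from there to Proposition \ref{prop:measure} is a special case of the Kakutani--Bohnenblust description of abstract $L^p$-spaces, see \cite{Lacey}, and we include a proof. The contribution here is the route through these ideas, which needs no structure theory for $\psi$.

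Section \ref{sec:prelim} contains the two measure-theoretic tools. Section \ref{sec:dis} treats disintegration. Section \ref{sec:Lp}, which is independent of Section \ref{sec:dis}, proves \eqref{eq:main}, derives its consequences for the full $L^p$-operator algebras, and answers a question from \cite[Remark 5.6]{BKM}. We do not revisit the Borel crossed products or the description of spatial representations in \cite{BKM}.

\section{Radon measures and representations of $C_0(X)$}\label{sec:prelim}

The scalar field is $\F=\R$ or $\C$. A \emph{representation} is a contractive homomorphism, possibly degenerate. Approximate units are contractive. A \emph{Radon measure} is a finite regular Borel measure, positive or $\F$-valued.

\subsection{Gluing measures on bisections}

Let $\G$ be an \'etale groupoid with locally compact Hausdorff unit space $X$, and with range and domain maps $r,d$. Bisections are open, and so they are locally compact Hausdorff spaces. Let $\LL$ be a twist, that is, a Fell line bundle over $\G$, with $\LL|_X=X\times\F$. The algebra $\Cc$ is spanned by the spaces $C_c(U,\LL)$ of continuous compactly supported sections on bisections $U$, extended by zero. Its operations are
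\[
(f*g)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}f(\gamma_1)g(\gamma_2),\qquad f^*(\gamma)=f(\gamma^{-1})^* .
\]
By partitions of unity, the bisections in any cover of $\G$ suffice to span it. Put
\[
\|f\|_{d_*}=\sup_{x\in X}\sum_{d(\gamma)=x}|f(\gamma)|,\qquad
\|f\|_{r_*}=\sup_{x\in X}\sum_{r(\gamma)=x}|f(\gamma)|,
\]
and $\|f\|_I=\max\{\|f\|_{d_*},\|f\|_{r_*}\}$.

Let $S$ be an inverse semigroup of bisections that covers $\G$ and is unital, meaning that $X\in S$. Then $F^S(\G,\LL)$ is the completion of $\Cc$ in the norm $\inf\sum_k\|f_k\|_\infty$, taken over all finite decompositions $f=\sum_kf_k$ with $f_k\in C_c(U_k,\LL)$, $U_k\in S$. So its representations are the homomorphisms $\psi$ on $\Cc$ with
\begin{equation}\label{eq:local}
\|\psi(g)\|\le\|g\|_\infty,\qquad g\in C_c(U,\LL),\ U\in S .
\end{equation}

A \emph{chart} is a bisection $U$ together with a continuous section $c$ of $\LL|_U$ of modulus one. Every arrow lies in arbitrarily small charts. By the Riesz theorem, a bounded functional $\varphi$ on $C_c(U,\LL)$ has the form $\varphi(g)=\int_U(g/c)\,d\nu$ for a unique Radon measure $\nu$ on $U$. We call $\nu$ the \emph{measure of} $\varphi$.

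\begin{lem}[Gluing]\label{lem:glue}
Let $(U_i,c_i)$, $i=1,\dots,n$, be charts. Let $\varphi_i$ be bounded functionals on $C_c(U_i,\LL)$, with measures $\nu_i$, such that $\varphi_i=\varphi_j$ on $C_c(U_i\cap U_j,\LL)$. Put $D_j=U_j\setminus\bigcup_{i<j}U_i$. If $f=\sum_if_i$ with $f_i\in C_c(U_i,\LL)$, then
\[
\sum_i\varphi_i(f_i)=\sum_j\int_{D_j}(f/c_j)\,d\nu_j .
\]
In particular, the left-hand side vanishes when $f=0$.
\end{lem}

\begin{proof}
Uniqueness in the Riesz theorem gives $d\nu_i=(c_i/c_j)\,d\nu_j$ on $U_i\cap U_j$. The Borel sets $D_j\cap U_i$ partition $U_i$, and $f_i$ vanishes off $U_i$. Hence
\[
\varphi_i(f_i)=\sum_j\int_{D_j\cap U_i}(f_i/c_i)\,d\nu_i=\sum_j\int_{D_j}(f_i/c_j)\,d\nu_j .
\]
Now sum over $i$.
\end{proof}

\subsection{The measure attached to a vector in an $L^p$-space}

In this subsection $p\in[1,\infty)$, $\mu$ is any measure, and $\pi:C_0(X)\to B(L^p(\mu))$ is a representation. We assume that
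\begin{equation}\label{eq:H}
\F=\C,\quad\text{or}\quad p=2,\quad\text{or}\quad\pi(a)\text{ is a positive operator for all }a\ge0 .
\end{equation}

\begin{lem}\label{lem:disj}
Let $\xi\in L^p(\mu)$ and $a,b\in C_0(X)$ with $ab=0$. Then $x=\pi(a)\xi$ and $y=\pi(b)\xi$ satisfy $\|x+y\|^p=\|x\|^p+\|y\|^p$. If $p\ne2$, then even $xy=0$.
\end{lem}

\begin{proof}
By continuity we may assume that $a$ and $b$ have disjoint compact supports. Choose $\rho,\sigma\in C_c(X)$ with values in $[0,1]$ such that $\rho a=a$, $\sigma b=b$ and $\rho\sigma=0$. Put $P=\pi(\rho)$ and $Q=\pi(\sigma)$. Then $Px=x$, $Qy=y$, $Py=Qx=0$ and $PQ=0$. For a scalar $z$ with $|z|=1$, the contraction $P+zQ$ sends $x+y$ to $x+zy$, and the contraction $P+\bar zQ$ sends it back. Thus
\[
\|x+zy\|=\|x+y\| .
\]
For $p=2$, take $z=-1$ and use the parallelogram law. It remains to show that $xy=0$ when $p\neq2$.

Suppose that $P$ and $Q$ are positive, and let $w=\min\{|x|,|y|\}$. Since $|y|\le Q|y|$, we have $0\le Pw\le PQ|y|=0$. So $|x|\le P|x|=P(|x|-w)$, which gives $\|x\|\le\big\||x|-w\big\|$. As $0\le w\le|x|$, this forces $w=0$.

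Suppose that $\F=\C$. If $x+y=0$, then $x=y=0$, so we may assume $\|x+y\|=1$. Take a functional $\eta$ of norm one with $\eta(x+y)=1$. On the $\sigma$-finite set $Y=\{|x|+|y|>0\}$, represent $\eta\circ P$ and $\eta\circ Q$ by functions $\eta_1,\eta_2\in L^q(Y)$. Then $\eta_1+\bar z\eta_2$ has norm at most one, and its pairing with the unit vector $x+zy$ is $1$. The equality case of H\"older's inequality, which includes $p=1$, gives
\[
(\eta_1+\bar z\eta_2)(x+zy)=|x+zy|^p\quad\text{a.e.\ on }Y .
\]
Adding the identities for $z$ and $-z$, we get
\[
|x+zy|^p+|x-zy|^p=2(\eta_1x+\eta_2y).
\]
Off one null set this holds for a countable dense set of $z$, and hence for all $|z|=1$. The right-hand side does not depend on $z$. At a point where $xy\ne0$, choose $z$ with $zy/x>0$ and compare $z$ with $iz$:
\[
(|x|+|y|)^p+\big||x|-|y|\big|^p=2\big(|x|^2+|y|^2\big)^{p/2}.
\]
This is impossible, because $t\mapsto t^{p/2}$ is strictly convex or strictly concave on $[0,\infty)$.
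\end{proof}

\begin{prop}\label{prop:measure}
For each $\xi\in L^p(\mu)$ there is a positive Radon measure $m_\xi$ on $X$ with $m_\xi(X)\le\|\xi\|^p$ and
\[
\|\pi(a)\xi\|^p=\int_X|a|^p\,dm_\xi,\qquad a\in C_0(X).
\]
\end{prop}

\begin{proof}
The seminorm $N(a)=\|\pi(a)\xi\|$ is monotone: $|a|\le|b|$ implies $N(a)\le N(b)$. Indeed, $k=a\bar b/(|b|^2+\varepsilon)$ is a contraction in $C_0(X)$, and $kb\to a$ as $\varepsilon\to0$. In particular $N(a)=N(|a|)$. The function $J(a)=N(a^{1/p})^p$ on $C_0(X)^+$ is positively homogeneous and bounded by $\|a\|_\infty\|\xi\|^p$. By the Riesz theorem it suffices to show that $J$ is additive.

Fix $a,b\ge0$. For $\phi\in C[0,1]$ put
\[
N_0(\phi)=N\Big(\phi\Big(\frac a{a+b}\Big)(a+b)^{1/p}\Big),
\]
where the argument of $N$ is taken to be zero on $\{a+b=0\}$. This is a monotone seminorm. By Lemma \ref{lem:disj}, $N_0^p$ is additive on functions with pairwise zero products.

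Given $n$, take $n$ continuous $\frac1n$-periodic functions $\R\to[0,1]$ that have pairwise zero products and each attain the value $1$. Their sum is at most $1$, so one of them, $\theta$, satisfies $N_0(\theta)^p\le N_0(1)^p/n$. Cutting $1-\theta$ at zeros spaced $1/n$ apart, write $1-\theta=\sum_j\chi_j$ on $[0,1]$. The $\chi_j$ are continuous and have pairwise zero products, and each is supported in an interval of length at most $1/n$. Pick a point $t_j\in[0,1]$ in that interval. If $\omega_\phi$ is the modulus of continuity of $\phi$, then
\[
\Big|\phi-\sum_j\phi(t_j)\chi_j\Big|\le\|\phi\|_\infty\theta+\omega_\phi(1/n).
\]
The right-hand side tends to zero in $N_0$. Therefore
\[
N_0(\phi)^p=\lim_{n\to\infty}\sum_j|\phi(t_j)|^pN_0(\chi_j)^p,
\]
where $t_j$ and $\chi_j$ depend on $n$ but not on $\phi$. Applying this to $t^{1/p}$, $(1-t)^{1/p}$ and $1$ gives $J(a)+J(b)=J(a+b)$.
\end{proof}

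\section{Inverse semigroup disintegration}\label{sec:dis}

\subsection{Twisted actions and covariant representations}

We recall the objects in the statement. Let $(\alpha,u)$ be a twisted action of an inverse semigroup $S$ on $C_0(X)$, in the sense of \cite{BE1}. It consists of an action by partial homeomorphisms $h_t:X_{t^*}\to X_t$, whose domains cover $X$, and a cocycle of continuous functions $u(s,t)$ of modulus one on $X_{st}$. We write $I_t=C_0(X_t)$ and $\alpha_t(a)=a\circ h_t^{-1}$ for $a\in I_{t^*}$. The letter $e$ denotes an idempotent of $S$. The cocycle is normalized so that $u(e,e)=1$ and $u(t,t^*t)=1$.

The action \emph{models} $(\G,\LL)$ if $(\G,\LL)$ is its twisted transformation groupoid, see \cite{BE2} and \cite[Section 4.3]{BKM}. By the definition of that groupoid, $\G$ is covered by charts $(U_t,c_t)$, $t\in S$. Here $U_t$ consists of the germs $[t,x]$, $x\in X_{t^*}$, and $c_t$ is given by the coefficient $1$. We have
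\[
r(U_t)=X_t,\qquad U_e=X_e,\qquad U_sU_t=U_{st},\qquad U_s\cap U_t=\bigcup_{w\le s,t}U_w,
\]
\begin{equation}\label{eq:c}
c_t*a=\alpha_t(a)*c_t\quad(a\in I_{t^*}),\qquad c_s*c_t=u(s,t)*c_{st},\qquad c_e=1_{X_e}.
\end{equation}
Put $\overline S=\{U_t:t\in S\}\cup\{X\}$.

Let $B$ be a Banach algebra. We treat two cases together. Either $M=B''$ with the second Arens product and $M_*=B'$, or $M=B$ is a dual Banach algebra with predual $M_*$. In both cases
\begin{equation}\label{eq:M}
y\mapsto xy\ \text{ and }\ y\mapsto yb\ \text{ are weak$^*$ continuous on $M$, for $x\in M$, $b\in B$.}
\end{equation}

\begin{defn}[{\cite[Definitions 3.6 and 3.13]{BKM}}]
A \emph{covariant representation in} $B$ is a representation $\pi:C_0(X)\to B$ together with contractions $v_t\in M$, $t\in S$, such that
\begin{enumerate}[label=(CR\arabic*),leftmargin=4em]
\item $v_t\pi(a)=\pi(\alpha_t(a))v_t\in B$ for $a\in I_{t^*}$;
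\item $\pi(a)v_sv_t=\pi(au(s,t))v_{st}$ for $a\in I_{st}$;
\item $\pi(a)v_e=\pi(a)$ for $a\in I_e$.
\end{enumerate}
It is \emph{$M_*$-normalized} if, for each $t$, $\pi(\rho_i)v_t\to v_t$ weak$^*$ for an approximate unit $\{\rho_i\}$ of $I_t$.
\end{defn}

\begin{defn}[{\cite[Definition 3.17]{BKM}}]\label{def:space}
A \emph{covariant representation on a Banach space} $E$ is a representation $\pi:C_0(X)\to B(E)$ together with contractions $v_t\in B(E)$ that have contractive generalized inverses $v_t^*$ (so $v_tv_t^*v_t=v_t$ and $v_t^*v_tv_t^*=v_t^*$), with $v_e^*=v_e$, such that
\begin{enumerate}[label=(SCR\arabic*),leftmargin=4.5em]
\item $v_t\pi(a)v_t^*=\pi(\alpha_t(a))$ for $a\in I_{t^*}$;
\item $v_t$ has range $E_t:=\overline{\pi(I_t)E}$, and $v_t^*$ has range $E_{t^*}$;
\item $v_sv_t=\overline\pi(u(s,t))v_{st}$, where $\overline\pi(u(s,t))$ is the operator on $E_{st}$ sending $\pi(a)\xi$ to $\pi(u(s,t)a)\xi$ for $a\in I_{st}$, $\xi\in E$.
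\end{enumerate}
\end{defn}

\begin{rem}
The convention $v_e^*=v_e$ is implicit in \cite{BKM}, see the proofs of Lemma 3.19 and Corollary 3.20 there. It is needed. Let $S=\{1,e\}$, $X=\{1,2\}$, $X_e=\{1\}$, and let $\pi$ be diagonal on $\ell^1(X)$. Then $v_1=1$, $v_e\xi=(\xi_1+\xi_2,0)$ and $v_e^*\xi=(\xi_1,0)$ satisfy (SCR1)--(SCR3), but the pair violates (CR3) and does not integrate.
\end{rem}

\subsection{Integration and disintegration}

The next lemma is a version, for bisections, of the usual extension of a representation to multipliers.

\begin{lem}\label{lem:ext}
Let $\psi:F^{\overline S}(\G,\LL)\to B$ be a representation. For $U\in\overline S$, the map $\psi|_{C_0(U,\LL)}$ extends to a linear contraction $\psi_U:C_b(U,\LL)\to M$ which sends bounded nets converging uniformly on compact sets to weak$^*$ convergent nets, preserving limits. Moreover,
\begin{equation}\label{eq:prod}
\psi_U(k)\psi_V(l)=\psi_{UV}(k*l),\qquad k\in C_b(U,\LL),\ l\in C_b(V,\LL).
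\end{equation}
\end{lem}

\begin{proof}
View $U$ as a chart with section $c$. For $\varphi\in M_*$ let $\nu_\varphi$ be the measure of $\varphi\circ\psi$ on $U$. It is linear in $\varphi$, and $\|\nu_\varphi\|\le\|\varphi\|$. So $\langle\varphi,\psi_U(k)\rangle=\int(k/c)\,d\nu_\varphi$ defines a contractive extension. Inner regularity of $|\nu_\varphi|$ gives the stated continuity.

Approximate $k$ and $l$, boundedly and uniformly on compact sets, by $k_i\in C_c(U,\LL)$ and $l_j\in C_c(V,\LL)$. In $\psi(k_i)\psi(l_j)=\psi(k_i*l_j)$ take the limit first in $i$ and then in $j$. By \eqref{eq:M} this gives \eqref{eq:prod}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.25]{BKM}}]\label{thm:dis}
Let $(\alpha,u)$ model $(\G,\LL)$. Every covariant representation $(\pi,v)$ in $B$ defines a representation $\pi\rtimes v:F^{\overline S}(\G,\LL)\to B$ by
\[
(\pi\rtimes v)(a*c_t)=\pi(a)v_t,\qquad a\in C_c(X_t),\ t\in S .
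\]
This yields a bijection between the representations of $F^{\overline S}(\G,\LL)$ in $B$ and
\begin{enumerate}
\item the $B'$-normalized covariant representations in $B$;
\item the $B_*$-normalized ones, when $(B,B_*)$ is a dual Banach algebra;
\item the covariant representations on $E$, when $B=B(E)$ with $E$ reflexive.
\end{enumerate}
If all $X_t$ are compact, each of these classes consists of the covariant representations with $v_t=\pi(1_{X_t})v_t\in B$ for all $t$.
\end{thm}

\begin{proof}
\emph{Integration.} The formula $\psi^t(a*c_t)=\pi(a)v_t$ defines a contraction $\psi^t:C_c(U_t,\LL)\to B$. If $w\le t$ and $a\in C_c(X_w)$, then (CR3), (CR2) and \eqref{eq:c} give
\[
\pi(a)v_t=\pi(a)v_{ww^*}v_t=\pi(au(ww^*,t))v_w,\qquad a*c_t=(au(ww^*,t))*c_w .
\]
So $\psi^t$ extends $\psi^w$. By a partition of unity, $\psi^s=\psi^t$ on $C_c(U_s\cap U_t,\LL)$. Lemma \ref{lem:glue}, applied to $\varphi\circ\psi^t$ for $\varphi\in B'$, shows that the $\psi^t$ extend to a single linear map $\psi$ on $\Cc$. By (CR3) and a partition of unity, $\psi=\pi$ on $C_c(X)$. Hence \eqref{eq:local} holds for $\overline S$.

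For $a\in C_c(X_s)$ and $b\in C_c(X_t)$ put $k=\alpha_s(\alpha_s^{-1}(a)b)\in C_c(X_{st})$. Then (CR1), (CR2) and \eqref{eq:c} give
\[
\pi(a)v_s\pi(b)v_t=\pi(ku(s,t))v_{st},\qquad a*c_s*b*c_t=(ku(s,t))*c_{st}.
\]
Thus $\psi$ is multiplicative.

\emph{Disintegration.} Given $\psi$, put $\pi=\psi|_{C_0(X)}$ and $v_t=\psi_{U_t}(c_t)$. By \eqref{eq:prod}, $\pi(a)v_t=\psi(a*c_t)\in B$ for $a\in I_t$, and the three relations \eqref{eq:c} become (CR1)--(CR3). An approximate unit $\{\rho_i\}$ of $I_t$ tends to $1$ uniformly on compact subsets of $X_t$. So $\pi(\rho_i)v_t=\psi(\rho_i*c_t)\to v_t$, and the pair is normalized. Any normalized pair integrating to $\psi$ has the same $\pi$, and its $v_t$ is this same limit. This proves (1) and (2). If $X_t$ is compact, then $\rho_i\to1_{X_t}$ in norm, and normalization reads $v_t=\pi(1_{X_t})v_t$.

\emph{Reflexive spaces.} Here $B(E)$ is a dual Banach algebra whose weak$^*$ topology is the weak operator topology on bounded sets. We show that the pairs in (2) and (3) are the same.

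Take a pair as in (2), so that $v_t=\psi_{U_t}(c_t)$, and put $v_t^*=\psi_{U_{t^*}}(c_t^*)$. Then $v_e^*=v_e$. By \eqref{eq:prod}, $v_t^*$ is a generalized inverse of $v_t$, we have $v_tv_t^*=v_{tt^*}$ and $v_t^*v_t=v_{t^*t}$, and (SCR1) holds. The operator $v_e$ fixes $E_e$ and is a weak limit of elements of $\pi(I_e)$. So it projects onto $E_e$, which gives (SCR2). Finally, \eqref{eq:prod} gives $v_sv_t=\psi_{X_{st}}(u(s,t))v_{st}$ and shows that $\psi_{X_{st}}(u(s,t))$ restricts to $\overline\pi(u(s,t))$. This is (SCR3).

Conversely, take a pair as in (3). Condition (SCR3) gives (CR2), as well as $v_e^2=v_e$ and $v_t=v_tv_{t^*t}$. Then $\pi(a)=v_e\pi(a)v_e$ for $a\in I_e$ gives (CR3). The idempotent $v_t^*v_t$ fixes $E_{t^*}$, which is the range of $v_{t^*t}$. So $v_t^*v_t=v_t^*v_tv_{t^*t}=v_{t^*t}$. Multiplying (SCR1) by $v_t$ on the right now gives (CR1). The pair is normalized because $\pi(\rho_i)\to1$ strongly on $E_t$.
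\end{proof}

\begin{cor}
We have $F^{\overline S}(\G,\LL)\cong C_0(X)\rtimes_{(\alpha,u)}S$ isometrically.
\end{cor}

\begin{proof}
The crossed product is the Hausdorff completion of the finitely supported families $(a_t)$, $a_t\in C_c(X_t)$, in the seminorm $\sup_{(\pi,v)}\|\sum_t\pi(a_t)v_t\|$. By Theorem \ref{thm:dis}, this is the norm of $\sum_ta_t*c_t$ in $F^{\overline S}(\G,\LL)$.
\end{proof}

\section{Representations on $L^p$-spaces}\label{sec:Lp}

\subsection{The norm estimates}

Fix $p,q\in[1,\infty]$ with $1/p+1/q=1$. We use the classical fact that $L^p(\mu)'$ is an $L^q$-space for $1<p<\infty$, and that the duals of $L^\infty(\mu)$ and $C_0(\Omega)$ are $L^1$-spaces, as Banach lattices \cite{Lacey}.

\begin{thm}[{\cite[Theorem 5.5]{BKM}}]\label{thm:est}
Let $S$ be a unital inverse semigroup of bisections covering $\G$. Let $E=L^p(\mu)$ for any measure $\mu$; for $p=\infty$ we also allow $E=C_0(\Omega)$ with $\Omega$ locally compact Hausdorff. Let $\psi:F^S(\G,\LL)\to B(E)$ be a representation. Assume that $\F=\C$, or $p=2$, or $\psi(C_0(X)^+)$ consists of positive operators. Then
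\[
\|\psi(f)\|\le\|f\|_{d_*}^{1/p}\,\|f\|_{r_*}^{1/q}\le\|f\|_I,\qquad f\in\Cc .
\]
\end{thm}

\begin{proof}
Let $\pi=\psi|_{C_0(X)}$, and fix $\xi\in E$ and $\eta\in E'$. Assume first that $1<p<\infty$. The map $a\mapsto\pi(a)'$ is a representation on an $L^q$-space and also satisfies \eqref{eq:H}. So Proposition \ref{prop:measure} gives measures $m_\xi$ for $\pi$ and $m_\eta$ for its dual, of masses at most $\|\xi\|^p$ and $\|\eta\|^q$.

Let $U$ be a chart contained in a member of $S$. Transport $m_\xi$ to $U$ by $d|_U$, and $m_\eta$ by $r|_U$, and call the results $m_\xi^U$ and $m_\eta^U$. For $g\in C_c(U,\LL)$ and $\varepsilon>0$ put
\[
a=|g|^{1/q}\circ r|_U^{-1},\qquad k=\frac g{|g|+\varepsilon},\qquad b=|g|^{1/p}\circ d|_U^{-1}.
\]
Then $\|\psi(k)\|\le1$, and $a*k*b=|g|k$ tends to $g$ uniformly as $\varepsilon\to0$. By \eqref{eq:local} and Young's inequality,
\[
|\langle\eta,\psi(g)\xi\rangle|\le\|\pi(b)\xi\|\,\|\pi(a)'\eta\|
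\le\frac1p\int_U|g|\,dm^U_\xi+\frac1q\int_U|g|\,dm^U_\eta .
\]
So the measure $\nu$ of $\langle\eta,\psi(\cdot)\xi\rangle$ on $U$ satisfies $|\nu|\le\frac1pm_\xi^U+\frac1qm_\eta^U$.

Write $f\neq0$ as a sum of sections on finitely many such charts $U_j$. The sets $D_j$ of Lemma \ref{lem:glue} partition $\bigcup_jU_j$, so that lemma gives
\begin{align*}
|\langle\eta,\psi(f)\xi\rangle|
&\le\sum_j\Big(\frac1p\int_{D_j}|f|\,dm_\xi^{U_j}+\frac1q\int_{D_j}|f|\,dm_\eta^{U_j}\Big)\\
&=\frac1p\int_X\sum_{d(\gamma)=x}|f(\gamma)|\,dm_\xi(x)+\frac1q\int_X\sum_{r(\gamma)=x}|f(\gamma)|\,dm_\eta(x)\\
&\le\frac1p\|f\|_{d_*}\|\xi\|^p+\frac1q\|f\|_{r_*}\|\eta\|^q .
\end{align*}
The last line equals $1$ whenever $\|\xi\|=\|f\|_{d_*}^{-1/p}$ and $\|\eta\|=\|f\|_{r_*}^{-1/q}$. This is the assertion.

For $p=1$, take $\|\eta\|\le1$ and omit $a$ and $m_\eta$. The same steps give $|\nu|\le m_\xi^U$ and then $|\langle\eta,\psi(f)\xi\rangle|\le\|f\|_{d_*}\|\xi\|$. For $p=\infty$, take $\|\xi\|\le1$, omit $b$ and $m_\xi$, and apply Proposition \ref{prop:measure} on the $L^1$-space $E'$. We get $|\nu|\le m_\eta^U$ and $|\langle\eta,\psi(f)\xi\rangle|\le\|f\|_{r_*}\|\eta\|$.
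\end{proof}

\begin{rem}
Any $*$-homomorphism $\psi$ from $\Cc$ to the bounded operators on a Hilbert space satisfies \eqref{eq:local} for all bisections. Indeed, $\|\psi(g)\|^2=\|\psi(g^**g)\|$, and $g^**g$ lies in a $C^*$-algebra $C_0(V)\subseteq C_c(X)$, with $V$ open and relatively compact. In this case $m_\xi$ is just the measure of the positive functional $a\mapsto\langle\psi(a)\xi,\xi\rangle$. So Lemma \ref{lem:glue} and the proof above are all that is needed to bound the maximal $C^*$-norm by $\|f\|_{d_*}^{1/2}\|f\|_{r_*}^{1/2}$.
\end{rem}

It is asked in \cite[Remark 5.6]{BKM} whether Theorem \ref{thm:est} holds over $\R$ without positivity. It does not. The example extends the representation of $C(\{1,2\})$ in \cite[Example 2.14]{BKM}.

\begin{ex}
Let $\F=\R$ and let $\G$ be the untwisted pair groupoid on two points, so that $\Cc=M_2(\R)$. On $\ell^p(\{1,2\})$ put
\[
\psi(f)=HfH^{-1},\qquad H=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
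\]
A section on a bisection with supremum norm at most one is a convex combination of signed permutation matrices. Conjugation by $H$ permutes these matrices, and they are isometries. So \eqref{eq:local} holds for all bisections. The matrix $f=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ has $\|f\|_{d_*}=1$ and $\|f\|_{r_*}=2$, while $\psi(f)=f^{T}$ has norm $2^{1/p}$. This exceeds the bound $2^{1/q}$ when $p<2$. For $p>2$ use $f^T$ in place of $f$.
\end{ex}

\subsection{Full $L^p$-groupoid algebras}

For $S$ as in Theorem \ref{thm:est}, let $\|f\|_{L^p}$ be the supremum of $\|\psi(f)\|$ over representations of $F^S(\G,\LL)$ on $L^p$-spaces that are positive on $C_0(X)^+$. The completion is $F^p(\G,\LL)$. We finish with the central assertions of \cite[Theorem 5.13]{BKM} about this algebra.

Part (3) below is the only place where we use the Ando--Tzafriri theorem: \emph{for $p<\infty$, the range of a contractive projection on an $L^p$-space is isometric to an $L^p$-space}. See \cite{BL} for arbitrary measures and complex scalars.

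\begin{cor}
\leavevmode
\begin{enumerate}
\item The norm $\|\cdot\|_{L^p}$ does not depend on $S$.
\item We have $\|f\|_{L^1}=\|f\|_{d_*}$ and $\|f\|_{L^\infty}=\|f\|_{r_*}$, and these are the norms in the regular representations. Hence $\|f\|_{L^p}\le\|f\|_{L^1}^{1/p}\|f\|_{L^\infty}^{1/q}$.
\item If $\F=\C$, then $\|\psi(f)\|\le\|f\|_{L^p}$ for every representation $\psi$ of $F^S(\G,\LL)$ on an $L^p$-space.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{thm:est}, the representations in question are $\|\cdot\|_I$-contractive. So they satisfy \eqref{eq:local} for all bisections.

(2) Theorem \ref{thm:est} gives the upper bounds. The regular representation $\Lambda(f)\xi=f*\xi$ on $\ell^p(\G,\LL)\cong\ell^p(\G)$ satisfies \eqref{eq:local} and is positive on $C_0(X)^+$. It attains the bounds: for $p=1$ apply $\Lambda(f)$ to point masses at units, and for $p=\infty$ evaluate $f*\xi$ at a unit and choose the phases of $\xi$.

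(3) By (2) and Theorem \ref{thm:est}, assume $1<p<\infty$. Let $\pi=\psi|_{C_0(X)}$, and let $\nu_{\xi,\eta}$ be the measure of $\langle\eta,\pi(\cdot)\xi\rangle$. For open $V\subseteq X$ define a contraction $P_V$ by $\langle\eta,P_V\xi\rangle=\nu_{\xi,\eta}(V)$. It is the weak limit of $\pi(\rho)$ as $\rho\in C_c(V)^+$ increases to $1_V$. Then $P_X$ is a projection and $\psi(f)=P_X\psi(f)P_X$. By the Ando--Tzafriri theorem we may assume $P_X=1$.

If $p=2$, then $\pi$ is a $*$-representation, being contractive, and the spectral theorem makes it act by multiplication operators. Let $p\ne2$. For $a\in C_c(V)$, the vector $(1-P_V)\xi$ is a weak limit of vectors $\pi(b)\xi$ with $ab=0$. By Lemma \ref{lem:disj} it is disjoint from $\pi(a)\xi$, and hence from $P_V\xi$. So $P_V\xi\ge0$ whenever $\xi\ge0$. Thus, for $\xi,\eta\ge0$, the measure $\nu_{\xi,\eta}$ is non-negative on open sets, and by regularity it is positive. This says that $\pi$ is positive on $C_0(X)^+$.
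\end{proof}

\end{document}
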